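\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\rabin}{\mathcal{R}}
\newcommand{\strat}{\mathfrak{S}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Pg}{P_{\mathrm{good}}}
\newcommand{\Rm}{R_{\mathrm{m}}}
\newcommand{\Pm}{P_{\mathrm{m}}}

\title{Black-box Testing of Liveness Properties:\\ A Short Proof via Settling Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

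\begin{document}
\maketitle

\begin{abstract}
Esparza and Grande showed that an unknown, partially observable, finite Markov chain can be made to violate an $\omega$-regular specification by restarts alone, provided that violations have positive probability. They also bounded the expected number of steps until the last restart. We give a short proof of both results, for the same strategies and the same parameters. The proof uses one random variable, the time from which the second half of a prefix always predicts the outcome of the run. This variable does not depend on the restart schedule. Correctness follows because it is almost surely finite, and the bound on the number of steps follows from one tail estimate. We obtain explicit constants, and also give a short proof of the matching lower bound.
\end{abstract}

\section{Introduction}

A black-box tester can run a system, watch its outputs, and start it again. Suppose that the system is a finite Markov chain of unknown size, with hidden states and unknown transition probabilities. The tester is given an $\omega$-regular set $L$ of erroneous behaviours. Whenever $L$ has positive probability, the tester should, with probability one (w.p.1), restart finitely often and then let the system produce a behaviour in $L$. For liveness specifications the difficulty is that no finite prefix tells whether a run is worth keeping.

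Esparza and Grande \cite{EG} solved this problem with a family of strategies $\strat[f]$. In its $n$-th trial, $\strat[f]$ pauses every $2f(n)$ steps, evaluates a Rabin condition for $L$ on the second half of the trial so far, and restarts if the condition fails. Let $S$ be the number of steps until the last restart, $\Pg>0$ the probability of $L$, and $\Rm$ and $\Pm$ the progress radius and progress probability of the chain (recalled in Section~\ref{sec:progress}). Their main result is as follows.

\begin{theorem*}[Esparza and Grande]
The strategy $\strat[f]$ is correct for the Rabin condition on all finite chains iff $\limsup_{n\to\infty} f(n)=\infty$. For $f(n)=n^c$ with $c\in\N_+$,
\begin{equation}\label{eq:EG}
\E[S]\in O\!\left(2^c(c+1)!\left(\frac{\Rm}{\Pm}\right)^{1+1/c}+\frac{2^c(c+1)!}{\Pg^{\,c+1}}+(c+1)!\,(2c)^{c+1}\right).
\end{equation}
For every fixed $c$ there is a family of chains on which no correct strategy improves on this bound by more than a constant factor.
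\end{theorem*}

We prove all three statements, in Theorem~\ref{thm:correct}, Corollary~\ref{cor:EG} and Theorem~\ref{thm:lower}. The proof in \cite{EG} asks at which step a trial with given block length is restarted. One case analysis bounds the probability of a wrong restart, a second one bounds the expected length of a trial, and an induction on $c$ estimates the resulting series.

We instead look at a run $s_0s_1\cdots$ that is never interrupted. Each window $s_t\cdots s_{2t}$ gives a verdict on the run, and we call the index $T$ from which all verdicts are right the \emph{settling time}.

\begin{example}
Let $L$ consist of the words over $\{+,-\}$ with infinitely many $+$. A window gives a positive verdict iff it contains a $+$. If the last $+$ of a run is at position $100$, then $T=101$, and the strategy discards the run at the latest at its first pause after step $200$. If $+$ occurs exactly at the multiples of $10$, then $T=5$, and every trial with $f(n)\geq 5$ keeps the run forever.
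\end{example}

The example shows the general pattern. Bad runs with finite $T$ are discarded, good runs with $T\le f(n)$ are kept, and a discarded run costs at most $2(T+f(n))$ steps. These statements involve no probability. Correctness then only needs $T<\infty$ w.p.1, which follows from the Borel--Cantelli lemma without any progress parameters. For \eqref{eq:EG}, a single tail bound on $T$ replaces both case analyses, and the binomial series replaces the induction.

\smallskip\noindent\textbf{Related work.}
The strategies, the progress parameters and the reduction to Rabin languages are taken from \cite{EG}, which contains the only previous proof of the theorem that we know. The splitting of the final sum at a threshold and, up to small changes, the chains used for necessity and optimality also come from there. Esparza, Kiefer, K\v{r}et\'{\i}nsk\'y and Weininger \cite{EKKW} had earlier solved the problem for fully observable chains, building on \cite{DHKP}. They already argue by discarding almost all bad runs while keeping a fixed fraction of the good ones. Verdicts that are correct in the limit are studied in \cite{FHK} for frequency properties and in \cite{EF} for LTL with observable states. The $\varepsilon$-recurrence time of \cite{PST} is a related measure of when a finite path reveals the limit behaviour. Lemma~\ref{lem:finite} adapts the textbook argument that excludes long runs of heads in coin tossing. Our lower bound treats a strategy as a sequence of cutoffs, as Luby, Sinclair and Zuckerman \cite{LSZ} do for Las Vegas algorithms. Our contribution is the analysis of $\strat[f]$ through the settling time.

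\smallskip\noindent\textbf{Structure of the paper.}
Sections~\ref{sec:prelims} and~\ref{sec:problem} fix notation and recall the problem. Section~\ref{sec:strategy} defines the settling time and proves correctness. Section~\ref{sec:quant} proves the upper and lower bounds.

\section{Preliminaries}\label{sec:prelims}

\textbf{Partially observable Markov chains.}
A \emph{chain} $\Mc=(V,s_{in},\Sigma,\Obs,\mathbf{P})$ has a finite set $V$ of states, an initial state $s_{in}$, a finite set $\Sigma$ of observations, a map $\Obs\colon V\to\Sigma$, and a stochastic matrix $\mathbf{P}$ on $V$. Paths follow transitions of positive probability, and the length of a path is its number of transitions. A \emph{run} is an infinite path $\rho=s_0s_1\cdots$ from $s_{in}$, and runs carry the usual probability measure. We write $\rho[a,b]$ for $s_a\cdots s_b$, and $\Inf(\rho)$ for the set of states that occur infinitely often in $\rho$.

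\medskip\noindent\textbf{Bottom components.}
A \emph{bottom strongly connected component} (BSCC) is a nonempty set of mutually reachable states that no transition leaves. We use two standard facts.
\begin{itemize}
\item[(F1)] W.p.1, $\Inf(\rho)$ is a BSCC \cite[Theorem~10.27]{BK}.
\item[(F2)] Suppose that, from every state of a BSCC, the next $\ell$ steps contain a subpath of a given kind with probability at least $\varepsilon$. Then, from every state of this BSCC, the next $t$ steps contain no such subpath with probability at most $(1-\varepsilon)^{\lfloor t/\ell\rfloor}$.
\end{itemize}
To see (F2), apply the Markov property to $\lfloor t/\ell\rfloor$ consecutive blocks of $\ell$ steps.

\section{The black-box testing problem}\label{sec:problem}

A \emph{strategy} maps the observations and actions so far to the next action. The action \emph{continue} performs one transition of the chain, and the action \emph{restart} returns it to $s_{in}$. Each action counts as a step. The restarts divide an execution into \emph{trials}, numbered $1,2,\dots$, and we count each restart as the last step of the trial that it ends.

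We draw all randomness in advance. Let $\rho_1,\rho_2,\dots$ be independent runs of $\Mc$, and let trial $n$, if it takes place, follow $\rho_n$ until the strategy restarts. Whether trial $n$ takes place depends only on $\rho_1,\dots,\rho_{n-1}$.

\begin{definition}[Testing strategies]
A strategy is a \emph{testing strategy} for an $\omega$-regular language $L\subseteq\Sigma^\omega$ if, on every chain in which $L$ has positive probability, w.p.1 there is a last trial and its sequence of observations belongs to $L$.
\end{definition}

\subsection{Reduction to Rabin languages}

Fix $k\geq1$ and \emph{markers} $\mathbf{e}_1,\dots,\mathbf{e}_k,\mathbf{f}_1,\dots,\mathbf{f}_k$. The \emph{Rabin language} $\rabin_k$ consists of the infinite sequences of sets of markers in which, for some $i$, the marker $\mathbf{e}_i$ occurs infinitely often and $\mathbf{f}_i$ occurs finitely often.

Every $\omega$-regular language $L$ has a deterministic Rabin automaton, which can be constructed effectively (see \cite{BK}). This is a finite deterministic automaton $(Q,\Sigma,\delta,q_0)$ whose states carry sets of markers, such that a word is in $L$ iff the sequence of marker sets along its run is in $\rabin_k$. The number $k$ is its number of \emph{pairs}.

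\begin{lemma}
If $L$ has a deterministic Rabin automaton with $k$ pairs, then every testing strategy $\sigma$ for $\rabin_k$ effectively yields a testing strategy for $L$.
\end{lemma}

\begin{proof}
Feed the observations to the automaton, resetting it to $q_0$ at each restart. Show the markers of its current state to $\sigma$, and act as $\sigma$ does. On a chain $\Mc$ this is an execution of $\sigma$ on the product chain, which starts at $(s_{in},q_0)$, moves from $(s,q)$ to $(s',\delta(q,\Obs(s)))$ with probability $\mathbf{P}(s,s')$, and shows the markers of $q$. Runs of the two chains correspond bijectively, with the same probabilities, and a run of $\Mc$ shows a word of $L$ iff its counterpart shows a word of $\rabin_k$.
\end{proof}

The reduction preserves the restart times, so our bounds apply to $L$ with the parameters of the product chain. From now on observations are sets of markers, and $\Pg$ is the probability of $\rabin_k$.

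\section{Black-box strategies for Rabin languages}\label{sec:strategy}

We recall the strategy, describe its effect on a single run, and then prove it correct.

\subsection{The strategy}

A set of states is \emph{good} if, for some $i$, one of its states carries $\mathbf{e}_i$ and none carries $\mathbf{f}_i$. Otherwise it is \emph{bad}. We call this the \emph{type} of the set. A finite path has the type of its set of states, and a run $\rho$ has the type of $\Inf(\rho)$. Since $V$ is finite, a run is good iff it shows a word of $\rabin_k$. For $t\geq1$, the $t$-th \emph{window} of $\rho$ is $W_t=\rho[t,2t]$.

Given $f\colon\N_+\to\N_+$, the strategy $\strat[f]$ of \cite{EG} is the following.\footnote{We index trials as the lemmas of \cite{EG} do; the pseudocode there counts from $0$. We take $f$ positive because blocks of length $0$ would never advance the chain.}
\begin{quote}
In trial $n$, use the \emph{period} $m=f(n)$. For $t=m,2m,3m,\dots$, inspect $W_t$ after step $2t$ of the trial, and restart if it is bad.
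\end{quote}
We say that the period $m$ \emph{rejects} a run if one of $W_m,W_{2m},\dots$ is bad. The strategy needs only $O(k)$ counters, because the type of the current window is determined by the last occurrence of each marker.

\subsection{The settling time}

\begin{definition}[Settling time]
The \emph{settling time} $T=T(\rho)$ is the least $t\geq1$ such that all of $W_t,W_{t+1},\dots$ have the type of $\rho$. If there is no such $t$, then $T=\infty$.
\end{definition}

The tester cannot observe $T$, which appears only in the analysis. The next lemma contains everything we need to know about a trial.

\begin{lemma}\label{lem:trial}
Let $\rho$ be a run with $T<\infty$, and let $m\geq1$.
\begin{itemize}
\item[(a)] If $\rho$ is bad, then $m$ rejects $\rho$.
\item[(b)] If $\rho$ is good and $T\le m$, then $m$ does not reject $\rho$.
\item[(c)] If $m$ rejects $\rho$, then the trial has at most $2(T+m)$ steps.
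\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be the multiple of $m$ with $T\le t<T+m$. The windows $W_t,W_{t+m},\dots$ all have the type of $\rho$. This gives (a), and also (b), where $t=m$. It further shows that the first bad window inspected, if there is one, comes no later than $W_t$. So a rejected trial has at most $2t+1\le 2(T+m)$ steps, including the restart.
\end{proof}

\subsection{Correctness proof}

\begin{lemma}\label{lem:finite}
In every chain, $T<\infty$ w.p.1.
\end{lemma}

\begin{proof}
From each state of a BSCC some path visits the whole BSCC. As $V$ is finite, we can choose these paths of length at most $\ell$ and probability at least $\varepsilon$, for some $\ell\geq1$ and $\varepsilon>0$. By (F2), the event that $s_t$ lies in a BSCC and $W_t$ misses a state of this BSCC has probability at most $(1-\varepsilon)^{\lfloor t/\ell\rfloor}$. These bounds have a finite sum, so by the Borel--Cantelli lemma w.p.1 only finitely many of the events occur. With (F1), it follows that w.p.1 the set of states of $W_t$ equals $\Inf(\rho)$ for all large $t$.
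\end{proof}

\begin{theorem}\label{thm:correct}
$\strat[f]$ is a testing strategy for $\rabin_k$ iff $\limsup_{n\to\infty}f(n)=\infty$.
\end{theorem}

\begin{proof}
($\Leftarrow$): Let $\Pg>0$. By Lemma~\ref{lem:finite} there is a $b$ with $\Pr[\rho\text{ is good and }T\le b]>0$. Infinitely many $n$ satisfy $f(n)\geq b$. By independence, w.p.1 one of the corresponding runs $\rho_n$ is good with $T(\rho_n)\le b$. By Lemma~\ref{lem:trial}(b) this run is not rejected, so there are at most $n$ trials. Moreover, w.p.1 all of $\rho_1,\rho_2,\dots$ have finite settling time, so the run of the last trial is good by Lemma~\ref{lem:trial}(a).

($\Rightarrow$): Suppose that $f$ is bounded by an integer $b$. Take the chain that passes deterministically through $2b+1$ unmarked states and then stays in a state marked only with $\mathbf{e}_1$. Its only run is good, but every trial is restarted at its first inspection.
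\end{proof}

\section{Quantitative analysis}\label{sec:quant}

Fix a chain with $\Pg>0$. Let $S$ be the number of steps up to and including the last restart, that is, the total length of the trials that end in a restart. In view of Lemma~\ref{lem:trial}, bounding $\E[S]$ only requires a quantitative form of Lemma~\ref{lem:finite}.

\subsection{Progress radius and progress probability}\label{sec:progress}

We recall the parameters of \cite{EG} for an arbitrary number of pairs. Write $\gamma$ for the good type and $\beta$ for the bad type. For $\tau\in\{\gamma,\beta\}$, let $B_\tau$ be the union of the BSCCs of type $\tau$, and let $V_\tau\supseteq B_\tau$ be the set of states from which $B_\tau$ is reachable. A path of positive length inside a BSCC $B$ is a \emph{witness} (in \cite{EG}, a progress path) if
\begin{itemize}
\item $B$ is good, and the last state of the path carries some $\mathbf{e}_i$ such that $\mathbf{f}_i$ does not occur in $B$; or
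\item $B$ is bad, and $\mathbf{f}_i$ occurs on the path for every $i$ such that $\mathbf{e}_i$ occurs in $B$.
\end{itemize}

\begin{definition}[Progress parameters]
Let $r_\tau$ be the largest distance from a state of $V_\tau\setminus B_\tau$ to $B_\tau$, and $p_\tau$ the least probability, over these states, of reaching $B_\tau$ within $r_\tau$ steps. Let $R_\tau$ be the largest length, over the states of $B_\tau$, of a shortest witness starting there, and $P_\tau$ the least probability, over these states, that the next $R_\tau$ steps contain a witness. The \emph{progress radius} and \emph{progress probability} are
\[
\Rm=\max\{r_\gamma,R_\gamma,r_\beta,R_\beta\},\qquad \Pm=\min\{p_\gamma,P_\gamma,p_\beta,P_\beta\},
\]
where quantities taken over an empty set of states are omitted.
\end{definition}

We use only three immediate consequences of these definitions.
\begin{itemize}
\item[(P1)] From a state of $V_\tau\setminus B_\tau$, the chain is in $B_\tau$ after $\Rm$ steps with probability at least $\Pm$.
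\item[(P2)] From a state of a BSCC, the next $\Rm$ steps contain a witness with probability at least $\Pm$.
\item[(P3)] A finite path that lies in a BSCC and contains a witness has the type of that BSCC.
\end{itemize}

\begin{lemma}[Settling time bound]\label{lem:tail}
Let $H=5\Rm\lceil1/\Pm\rceil$. Then
\[
\E[T]\le H\qquad\text{and}\qquad\Pr[\rho\text{ is good and }T\le H]\geq\tfrac34\Pg .
\]
\end{lemma}

\begin{proof}
Put $h=\Rm\lceil1/\Pm\rceil$, so that $(1-\Pm)^{h/\Rm}\le\frac12$. Let $g_\tau$ be the probability that $\rho$ has type $\tau$. We show that for both types and all $j\geq3$,
\begin{equation}\label{eq:tail}
\Pr[\rho\text{ has type }\tau\text{ and }T\le jh]\geq(1-5\cdot2^{-j})\,g_\tau .
\end{equation}
We may assume $g_\tau>0$. Let $d_t=g_\tau-\Pr[s_t\in B_\tau]$. By (F1), almost every run of type $\tau$ reaches $B_\tau$, and so lies entirely in $V_\tau$. Hence $\Pr[s_t\in V_\tau\setminus B_\tau]\geq d_t$. Since $B_\tau$ is never left, (P1) gives $d_{t+\Rm}\le(1-\Pm)d_t$. As $d_0\le g_\tau$, we obtain
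\[
\Pr[s_{jh}\in B_\tau]\geq(1-2^{-j})\,g_\tau .
\]

Now condition on $s_{jh}\in B_\tau$. Then $\rho$ has type $\tau$ w.p.1. For $i\geq j$ the segment $\rho[(i+1)h,2ih]$ has length $(i-1)h$, so by (P2) and (F2) it lacks a witness with probability at most $2^{1-i}$. Thus, with probability at least $1-4\cdot2^{-j}$, all these segments contain witnesses. In that case $T\le jh$ by (P3), because each window $W_t$ with $t\geq jh$ lies in the BSCC and contains the segment with $i=\lfloor t/h\rfloor$. Multiplying the two probabilities proves \eqref{eq:tail}.

The second claim of the lemma follows from \eqref{eq:tail} with $\tau=\gamma$ and $j=5$. Adding \eqref{eq:tail} over both types gives $\Pr[T>jh]\le5\cdot2^{-j}$ for $j\geq3$, and so
\[
\E[T]\le h\sum_{j\geq0}\Pr[T>jh]\le\left(3+\tfrac54\right)h\le H.\qedhere
\]
\end{proof}

\subsection{Strategies with $f(n)=n^c$}

\begin{theorem}[Expected number of steps]\label{thm:steps}
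For every $c\in\N_+$, the strategy $\strat[n\mapsto n^c]$ satisfies
\[
\E[S]\le4\cdot6^{c+1}H^{1+1/c}+4\,c!\left(\frac{2}{\Pg}\right)^{c+1}.
\]
\end{theorem}

\begin{proof}
Let $x=\lceil H^{1/c}\rceil\le2H^{1/c}$, and let $u_n$ be the probability that trial $n$ takes place. This event is independent of $\rho_n$. So Lemma~\ref{lem:trial}(c) and $\E[T]\le H\le x^c$ give
\[
\E[S]\le\sum_{n\geq1}2(x^c+n^c)\,u_n .
\]
The terms with $n<3x$ add up to at most $4(3x)^{c+1}\le4\cdot6^{c+1}H^{1+1/c}$.

Let $n\geq3x$. Trial $n$ takes place only if $\rho_x,\dots,\rho_{n-1}$ are all rejected. These are at least $2n/3$ independent runs, and their periods are at least $H$. By Lemmas~\ref{lem:trial}(b) and~\ref{lem:tail}, and the inequality $(1-y)^{2/3}\le1-2y/3$ for $y\in[0,1]$,
\[
u_n\le\left(1-\tfrac34\Pg\right)^{2n/3}\le\left(1-\tfrac12\Pg\right)^n .
\]
Since $x^c\le n^c\le c!\binom{n+c}{c}$, the binomial series bounds the terms with $n\geq3x$ by
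\[
4\,c!\sum_{n\geq0}\binom{n+c}{c}\left(1-\tfrac12\Pg\right)^n=4\,c!\left(\frac{2}{\Pg}\right)^{c+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:EG}
The bound \eqref{eq:EG} holds with an absolute constant, even without its third summand. In particular, for fixed $c$,
\[
\E[S]\in O\!\left(\left(\frac{\Rm}{\Pm}\right)^{1+1/c}+\frac{1}{\Pg^{\,c+1}}\right).
\]
\end{corollary}

\begin{proof}
We have $H\le10\Rm/\Pm$, and so $H^{1+1/c}\le100(\Rm/\Pm)^{1+1/c}$. Also $3^c\le2(c+1)!$, and so $6^{c+1}\le12\cdot2^c(c+1)!$. Substitute both into Theorem~\ref{thm:steps}.
\end{proof}

\subsection{Optimality of the bound}

\begin{theorem}\label{thm:lower}
Fix $c\in\N_+$. For every integer $a\geq2$ there is a chain with $\Pg=1/a$ and $\Rm/\Pm\le2a^c$ on which every testing strategy for $\rabin_k$ has $\E[S]\geq a^{c+1}/8$. On these chains the bound $O(a^{c+1})$ of Corollary~\ref{cor:EG} is therefore asymptotically optimal.
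\end{theorem}

\begin{proof}
Let $\ell=a^{c-1}$ and $K=a^{c+1}$. From $s_{in}$ the chain moves to $v_1$ with probability $1/a$, and otherwise to an absorbing sink. It moves deterministically along $v_1,\dots,v_\ell$. From $v_\ell$ it moves to a goal state with probability $1/a$, and otherwise to $v_1$. From the goal it returns to $v_1$. The goal carries $\mathbf{e}_1$, and there are no other markers. Then $\Pg=\Pm=1/a$ and $\Rm=\ell+1$. The first visit to the goal can happen only at the times $1+i\ell$ with $i\geq1$, at each with probability at most $a^{-2}$. So a run visits the goal within $t$ steps with probability at most $t/K$.

Take a testing strategy, and let $t_1,t_2,\ldots\geq1$ be the lengths of its trials when it never sees a marker. They are all finite. Indeed, if $t_n$ were the first infinite one, then with positive probability $\rho_1,\dots,\rho_n$ would all enter the sink, and the last trial would be bad.

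Let $n$ be least with $t_1+\dots+t_n\geq K/2$. By the union bound, with probability at least $1/2$ no run $\rho_i$ with $i<n$ visits the goal within $t_i$ steps. Independently, $\rho_n$ enters the sink with probability at least $1/2$. If both happen, the first $n$ trials show no marker, and $S\geq t_1+\dots+t_n\geq K/2$. Hence $\E[S]\geq K/8$.
\end{proof}

\section{Conclusions}

The strategies of Esparza and Grande work because the verdict of the window $s_t\cdots s_{2t}$ is w.p.1 wrong only finitely often. The time at which the errors stop controls both which runs a trial keeps and what a discarded trial costs. Since this time does not depend on $f$, it has to be estimated only once, and the choice of $f$ enters the upper bound only in the final summation.

\end{document}
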